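# The exact blowup law for the Hoang–Radosz model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how solutions of the Hoang–Radosz model of the hyperbolic flow scenario blow up. For all nonnegative compactly supported data with nonzero density, blowup occurs when the edge of the support of the density reaches the origin. The final vorticity has the exponent of the singular steady state $x^{-1/2}$, but it is always $o(x^{-1/2})$. Under a mild condition on the density at its edge, we find the exact blowup rate and a universal discontinuous self-similar profile. If the density vanishes to order $m$ at its edge, the final vorticity is asymptotic to
$$C\,x^{-1/2}(\log\tfrac1x)^{m/4}\exp\Big(-\tfrac12\sqrt{m\log\tfrac1x}\Big),$$
with an explicit constant $C$.

## 1. Introduction

Fix $\beta>0$ and consider, on $x>0$,
$$\omega_t+u\omega_x=\frac{\rho}{x^\beta},\qquad \rho_t+u\rho_x=0,\qquad u(x,t)=-x\int_x^\infty\frac{\omega(y,t)}{y}\,dy. \tag{1}$$
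This system has the singular steady states $(\omega,\rho)=(kx^{-\beta/2},k^2)$. Hoang and Radosz [1] asked how solutions with compactly supported data blow up, and how the vorticity behaves at the blowup time.

### Previous results

The most precise result I know of is [1, Theorem 3]. It treats $\beta=1$ and specially prepared nonnegative data: $\rho_0=1$ on an interval with left endpoint $A_0$, and $\omega_0$ lies between barriers close to the steady state. These solutions blow up in finite time and satisfy
$$\phi x^{-1/2}\le\omega(x,t)\le\psi x^{-1/2}\qquad(A(t)<x\le\lambda_0), \tag{2}$$
where $A(t)$ is the trajectory starting at $A_0$.

This leaves an alternative open [1, Remark 2(a)]. Either $A(t)$ reaches $0$ at the blowup time, and the final vorticity is comparable to $x^{-1/2}$, or blowup happens earlier, and (2) does not reach the singularity.

Kiselev and Yang [2] gave a short proof of blowup for $\beta=1$ and another class of data, and proved blowup for some sign-changing kernels. Two-dimensional analogues are treated in [3, 4]. These papers do not determine the blowup rate or the profile for (1).

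For the related models with forcing $\rho_x$, see [5, 6]. Singular self-similar profiles arising from degenerate data were recently observed numerically for the Hou–Luo model [7].

### New results

Throughout, we assume
$$\omega_0,\rho_0\in C^1_c(0,\infty),\qquad \omega_0,\rho_0\ge0,\qquad\rho_0\not\equiv0 .$$
Let $T$ be the lifespan of the classical solution. Let $x_*=\min\operatorname{supp}\rho_0$, and let $X_*(t)$ be the trajectory starting at $x_*$. We write $F\sim G$ when $F/G\to1$.

**Theorem 1 (all data).** The time $T$ is finite, and the following hold.

(a) A trajectory tends to $0$ as $t\to T$ if and only if it starts in $(0,x_*]$. The solution extends as a $C^1$ function to $(0,\infty)\times[0,T]$. Denote its final values by $\omega_T,\rho_T$.

(b) $\displaystyle\lim_{x\to0}\ \sup_{0\le t\le T}x^{\beta/2}\omega(x,t)=0$.

(c) There is a set $E$ with $\int_E dx/x<\infty$ such that $\omega_T(x)=x^{-\beta/2+o(1)}$ as $x\to0$ outside $E$.

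This settles the alternative in [1]. The particle $A(t)$ never reaches the origin, and the final vorticity is never comparable to $x^{-1/2}$. The exponent $1/2$ is nevertheless correct for all data. The set $E$ is needed when zeros of $\rho_0$ accumulate at $x_*$ from the right.

For finer results we impose one local condition.

**(H)** On some interval $(x_*,x_*+\delta)$ we have $\rho_0>0$, and $\rho_0'/\rho_0$ lies between two positive multiples of a positive nonincreasing function.

For example, (H) holds whenever $\rho_0$ is positive and log-concave just to the right of $x_*$.

**Theorem 2 (universal rate and profile).** Assume (H), and set $X_*(T)=0$.

(a) Fix $\varepsilon>0$. As $x\to0$, uniformly over $t\le T$ with $x\ge(1+\varepsilon)X_*(t)$,
$$\frac{x^\beta\omega^2}{\rho}\to1,\qquad \frac{x\rho_x}{\rho}\to0 .$$
In particular $\omega_T(x)\sim x^{-\beta/2}\sqrt{\rho_T(x)}$.

(b) As $t\to T$, we have $(T-t)\|\omega(\cdot,t)\|_\infty\to1$. Moreover, locally uniformly in $\xi\in(0,\infty)\setminus\{1\}$,
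$$(T-t)\,\omega(\xi X_*(t),t)\to\xi^{-\beta/2}\mathbf 1_{\xi>1},\qquad \frac{(T-t)^2}{X_*(t)^\beta}\,\rho(\xi X_*(t),t)\to\mathbf 1_{\xi>1}.$$

(c) $X_*(t)^\beta\sim(T-t)^2\rho_T(X_*(t))$, and $X_*(t)^\beta=(T-t)^{2+o(1)}$.

It remains to find the slowly varying factor $\rho_T$.

**Theorem 3 (exact law).**

(a) Suppose $\rho_0'(x)\sim c_0m(x-x_*)^{m-1}$ as $x\downarrow x_*$, with $c_0>0$ and $m>1$. Put
$$\Sigma=\sum_{n\ge1}\frac1{n(n^2+1)},\qquad C_*=c_0\Big(\frac{2x_*}{\beta}\Big)^m\exp\Big(1-m\big(\tfrac12+2\Sigma+T\omega_0(x_*)\big)\Big).$$
Then, with $\zeta=\sqrt{m\beta\log(1/x)}$,
$$\rho_T(x)\sim C_*\zeta^me^{-\zeta},\qquad \omega_T(x)\sim\sqrt{C_*}\;x^{-\beta/2}\zeta^{m/2}e^{-\zeta/2}\qquad(x\to0).$$
With $\theta=\sqrt{2m\log(1/(T-t))}$,
$$X_*(t)^\beta\sim C_*e^{-m/2}(T-t)^2\,\theta^me^{-\theta}\qquad(t\to T).$$

(b) Suppose $\rho_0'/\rho_0\sim c_0(x-x_*)^{-1-\gamma}$ as $x\downarrow x_*$, with $c_0,\gamma>0$, as for the standard $C^\infty$ bump functions. Then
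$$\log\frac1{\rho_T(x)}\sim\frac{\beta\gamma}{2(1+\gamma)}\,\frac{\log(1/x)}{\log\log(1/x)}\qquad(x\to0).$$

Both hypotheses imply (H). None of the theorems requires the data to be close to a steady state.

**Sources of ideas.** Following a sequence of characteristics to force blowup is an idea of Choi, Kiselev and Yao [5]. The logarithmic variable and the Jacobian of its flow are used in [2]. Alternating bounds for vorticity and velocity underlie the trapping argument of [1]. We apply that idea to scale-invariant ratios, where it needs no preparation of the data. A correction of the form $e^{-c\sqrt{\log}}$ is also known in Keller–Segel aggregation [8].

The only non-elementary result we quote is a classical hypergeometric expansion in Section 6. The letters $c,C$ denote positive constants that may depend on the solution.

## 2. Lagrangian formulation

In the variable $z=-\beta\log x$, system (1) becomes
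$$\omega_t+Q\omega_z=\rho e^z,\qquad\rho_t+Q\rho_z=0,\qquad Q=\int_{-\infty}^z\omega .$$
Label particles by their initial position $a$, and let $f(a),\varrho(a)$ be the initial vorticity and density. Choose an interval $[a_-,a_+]$ containing both supports. Put
$$a_*=-\beta\log x_*=\max\operatorname{supp}\varrho,\qquad b=a_*-a.$$

Let $Z(a,t)$ be the flow, and set $Z_*(t)=Z(a_*,t)$ and $J=Z_a$. Define
$$w=\int_0^te^{Z}\,d\tau,\qquad G=\int_0^tw\,d\tau,\qquad W=\varrho w,\qquad \ell=\varrho G .$$
From now on all quantities are functions of $(a,t)$. The derivative $\partial_t$ is taken at fixed $a$, and $\partial_z=J^{-1}\partial_a$. At a fixed time we also use $z=Z(a,t)$ as a coordinate.

Since $Z_t=Q$ and $J_t=\omega J$, the system is equivalent to
$$\rho=\varrho,\qquad\omega=f+W,\qquad J=e^{tf+\ell},\qquad Z=a_-+\int_{a_-}^aJ,\qquad G_{tt}=e^Z, \tag{3}$$
with $G=G_t=0$ at $t=0$.

This is an ODE for $G$ in $C([a_-,a_+])$ whose right side is Lipschitz on bounded sets. It has a unique maximal solution on some interval $[0,T)$. By (3), the functions $Z,w,G$ are $C^1$, so this is the classical solution.

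We have $J\ge1$, and $J$ is nondecreasing in $t$. The functions $Z,w,G$ are nondecreasing in both variables. For $t>0$,
$$0<M:=\frac{w_z}{w}\le1,\qquad 0<\frac{G_z}{G}\le1,\qquad 0\le K:=\varrho G_z\le1. \tag{4}$$
Indeed, $w_a=\int_0^tJe^Z\le Jw$, and hence $G_a\le JG$. For the last bound, note that
$$(\varrho G_a)_{tt}=J\omega_t\le J(\omega_t+\omega^2)=J_{tt},$$
and integrate twice in time.

If $T<\infty$ and $Z_*$ were bounded, then $\ell$ would be bounded and the ODE solution would continue. Thus
$$T<\infty\quad\Longrightarrow\quad Z_*(t)\to\infty\ \text{ as }t\to T. \tag{5}$$
In that case $\int_0^T\|\omega\|_\infty\,dt=\infty$, because $\log J=\int_0^t\omega$.

## 3. Proof of Theorem 1

**Lemma 4.** We have $T<\infty$, and $\sup_{t<T}G(a,t)<\infty$ for every $a<a_*$.

*Proof.* Given $a<a_*$, choose $[\alpha_0,\alpha_0+2\delta]\subset(a,a_*)$ on which $\varrho\ge c>0$. If either assertion fails, then $G(\alpha_0,t)\to\infty$ as $t\to T$. Put
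$$F(\tau)=e^{Z(\alpha_0,\tau)},\qquad \mu(t_0,t)=\int_{t_0}^t(t-\tau)F(\tau)\,d\tau .$$
Then $\mu(t_0,t)\to\infty$ as $t\to T$, for every $t_0<T$.

We first show that $\sqrt\mu$ is subadditive. For $t_0<t_1<t_2$ and $I=\int_{t_0}^{t_1}F$,
$$\mu(t_0,t_2)=\mu(t_0,t_1)+\mu(t_1,t_2)+(t_2-t_1)I .$$
Since $F$ is nondecreasing, $I^2\le2F(t_1)\mu(t_0,t_1)$ and $F(t_1)(t_2-t_1)^2\le2\mu(t_1,t_2)$. Therefore
$$\sqrt{\mu(t_0,t_2)}\le\sqrt{\mu(t_0,t_1)}+\sqrt{\mu(t_1,t_2)}. \tag{6}$$

Take $R$ so large that $\delta(e^{cR}/8)^{n+1}\ge(n+2)R$ for all $n\ge0$. Choose $t_0<\bar t<T$ with $G(\alpha_0,t_0)\ge R$ and $\mu(t_0,\bar t)\ge1$. By continuity and (6), we can choose successively $t_{n+1}\in(t_n,\bar t)$ with
$$\mu(t_n,t_{n+1})=\mu(t_{n+1},\bar t)\ge4^{-n-1}.$$

Set $\alpha_{n+1}=\alpha_n+\delta2^{-n}$ and $g_n=G(\alpha_n,t_n)$. For $t\ge t_n$, formula (3) gives
$$Z(\alpha_{n+1},t)\ge Z(\alpha_0,t)+\delta2^{-n}e^{cg_n}.$$
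Hence
$$g_{n+1}\ge4^{-n-1}\exp\big(\delta2^{-n}e^{cg_n}\big)\ge\delta\,8^{-n-1}e^{cg_n}.$$
By induction $g_n\ge(n+1)R$. This contradicts $g_n\le G(\alpha_0+2\delta,\bar t)<\infty$. ∎

**Part (a).** By Lemma 4 and (3), the functions $G,w,J,Z,Q,w_a,G_a$ and their time derivatives are bounded up to time $T$, locally uniformly in $a<a_*$. So they extend continuously to $t=T$.

By (5) and monotonicity, $Z(a,t)\to\infty$ as $t\to T$ for $a\ge a_*$, and $Z(a,T)\to\infty$ as $a\uparrow a_*$. Thus $Z(\cdot,T)$ is a $C^1$ diffeomorphism from $(-\infty,a_*)$ onto $\mathbb R$. This proves (a).

**Part (b).** Fix $\varepsilon>0$. Since $\varrho_a(a_*)=0$, there is $\delta\in(0,1)$ with $|\varrho_a|\le\varepsilon$ on $[a_*-2\delta,a_*]$.

Let $a\in[a_*-\delta,a_*]$, so that $\varrho(a)/\varepsilon\le\delta$. For $0\le\tau\le\varrho(a)/\varepsilon$, the bound $J\ge1$ and (4) give
$$\rho(z-\tau)\ge\varrho(a)-\varepsilon\tau,\qquad w(z-\tau)\ge w(z)/e .$$
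Integrating the product in $\tau$ yields $Q\ge\varrho^2w/(2e\varepsilon)$. Consequently
$$(W^2)_t=2\varrho^2we^Z\le4e\varepsilon\,(e^Z)_t,$$
and so $W\le4\sqrt\varepsilon\,e^{Z/2}$.

For all other labels, $\omega$ is bounded by a constant $C_\varepsilon$. Thus $\omega\le C_\varepsilon+4\sqrt\varepsilon\,e^{z/2}$ everywhere, which proves (b).

**Part (c).** The last bound gives $Q\le Ce^{Z/2}$, so $(e^{Z/2})_t\le Cw_t$. Therefore
$$w\ge c\,(e^{Z/2}-e^{a/2}). \tag{7}$$

Work at $t=T$, and let $E_R=\{z\ge a_-:\ell\le R\}$. Since $dz=J\,da$, this set has measure at most $Ce^R$. By (4), $(\log G)_z\le1$ everywhere, and $(\log G)_z=K/\ell\le1/R$ where $\ell>R$. Thus $\log G\le z/R+C_R$ for every $R$, that is, $\log G=o(z)$.

For large $z$ outside $E_1$ we get $\rho=\ell/G\ge e^{-o(z)}$. Then (7) gives $\omega_T\ge e^{z/2-o(z)}$. Together with (b), this proves (c). ∎

## 4. Proof of Theorem 2

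### 4.1. Scale-invariant ratios

Let $\sigma=-\varrho_a/\varrho$. By (H), on some interval $[a_1,a_*)$ this function is positive and comparable to its running maximum. Hence it is comparable to a nondecreasing $C^1$ function $\hat\sigma$.

On $D=[a_1,a_*)\times(0,T]$ define
$$s=\frac\sigma J=-(\log\rho)_z,\qquad p=\frac{W^2}{\varrho e^Z},\qquad q=\frac QW .$$
A prime will denote $W^{-1}\partial_t$, the derivative with respect to $\ell$ along a trajectory. Direct differentiation gives
$$p'=2-qp,\qquad M'=\frac{1-M}{p}-\Big(1+\frac fW\Big)M,\qquad K'=M-\Big(1+\frac fW\Big)K, \tag{8}$$
$$(\log W)_z=M-s,\qquad q_z=1+\frac fW-(M-s)q,\qquad \ell_z=K-s\ell. \tag{9}$$

The ratio $p$ is bounded on $D$. Indeed, $\varrho$ decreases on $[a_1,a_*)$ and $w\ge w_z$, so $Q\ge\varrho\,(w-w(a_1,t))\ge W-C$. Hence
$$(\varrho w^2)_t=2We^Z\le2(e^Z)_t+Ce^Z.$$
Integrating and using $w\le Te^Z$, we obtain
$$0<p\le C. \tag{10}$$

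We also record that
$$W\ge\ell/T,\qquad Z(a,t)-Z(a_1,t)\ge\ell-C. \tag{11}$$
The first bound holds because $\ell_t=W$ is nondecreasing in time. The second holds because $\ell_z\le1$.

### 4.2. Slow variation of the density

Define
$$d=Z_*(t)-Z(a,t),\qquad y=\hat\sigma\,\ell e^{-\ell},\qquad\eta=\frac{\log(2+y)}{\ell}.$$
We call $d$ the *depth*; it is infinite at $t=T$. Note that $\eta\to0$ forces $\ell\to\infty$, and hence $a\to a_*$, $t\to T$ and $f/W\to0$.

Multiplying $\hat\sigma$ by a constant, we arrange that $y\le s\ell\le Cy$. Then $\ell_z\le1-y$. Where $\ell\ge1$, it follows that $(\log y)_z\ge(1-1/\ell)(y-1)$. In particular,
$$y_z\ge y^2/4\qquad\text{wherever }\ell\ge2\text{ and }y\ge2. \tag{12}$$

Fix $R>0$. The *time window* of a point of $D$ is the part of its past trajectory on which $\ell$ is within $R$ of its present value. Its *space window* is $[z-R,z]$ at the same time. Both windows lie in $D$ when $\ell$ is large, by (11).

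**Lemma 5.**

(i) Fix $d_0>0$. As $a\to a_*$, uniformly on $\{d\ge d_0\}$, we have $\ell\to\infty$ and $y=O(1)$. Hence $\eta\to0$ and $s\to0$ there.

(ii) Fix $R$. If $\eta\to0$ along a sequence of points, then $\eta\to0$ uniformly on their windows, and $\int_{z-R}^zs\to0$.

*Proof.* (i) Suppose first that $d\ge d_0/2$. The labels of $[z,z+d_0/2)$ fill an interval of length at most $b$. Since $\ell_z\le1$, we get $d_0/2\le Cb\,e^{\ell+d_0/2}$. So $\ell\to\infty$ uniformly on $\{d\ge d_0/2\}$.

If $d\ge d_0$ and $b$ is small, it follows that $\ell\ge2$ on $[z,z+d_0/2]$. If $y(z)>\max(2,8/d_0)$, then (12) would make $y$ infinite in this interval. Thus $y\le\max(2,8/d_0)$.

(ii) Going back through the time window, $\ell$ decreases by at most $R$, and $y$ increases by at most a factor $e^R$. So $\eta\to0$ there.

On the space window, $\ell\ge\ell(z)-R\ge2$. If $y(z-\tau)>2$, then (12) applies on all of $[z-\tau,z]$ and gives $1/y(z-\tau)\ge1/y(z)+\tau/4$. In every case,
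$$y(z-\tau)\le2+\big(1/y(z)+\tau/4\big)^{-1}\qquad(0\le\tau\le R).$$
Thus $\eta\to0$ on the space window, and
$$\int_{z-R}^zs\le C\,\frac{2R+4\log(1+Ry(z)/4)}{\ell(z)-R}\to0.\qquad∎$$

### 4.3. Convergence of the ratios

**Proposition 6.** As $\eta\to0$,
$$M\to\tfrac12,\qquad K\to\tfrac12,\qquad p\to1,\qquad q\to2.$$
Moreover, $W\ge ce^{\ell/4}$ when $\eta$ is small.

*Proof.* Overlines and underlines denote $\limsup$ and $\liminf$ as $\eta\to0$.

We use the following comparison. Let $\phi$ be bounded on $D$, and suppose $\phi'\le A-B\phi$ whenever $\eta$ is small, where $A$ and $B>0$ are constants. Integrating over a time window and using Lemma 5(ii) gives $\overline\phi\le A/B+Ce^{-BR}$. Letting $R\to\infty$, we get $\overline\phi\le A/B$. The analogous statement holds for lower bounds. By (4) and (10), this applies to $p$, $M$ and $K$.

*Lower bound for $M$.* Let $\nu>\overline M$. For small $\eta$ we have $(\log W)_z\le\nu$ on the space window, so $q\ge\int_0^Re^{-\nu\tau}d\tau$. Let $R\to\infty$, apply the comparison to (8), and then let $\nu\downarrow\overline M$. This gives successively
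$$\underline q\ge\frac1{\overline M},\qquad\overline p\le2\overline M,\qquad\underline M\ge\frac1{1+2\overline M}\ge\frac13. \tag{13}$$

*Upper bound for $M$.* Let $0<\nu<\underline M$. By Lemma 5(i), there is $a_2<a_*$ such that $(\log W)_z\ge\nu$ on $\{a\ge a_2,\ d\ge1\}$.

Consider points with $\eta\to0$. On $[z-1,z]$ we have $M\ge\nu$ and $\int s\to0$, by Lemma 5(ii). All points to the left of $z-1$ have depth at least $1$. Therefore
$$W(z-\tau)\le(1+o(1))e^{-\nu\tau}W(z)\qquad\text{for }0\le\tau\le z-Z(a_2,t).$$
At label $a_2$, the position is bounded and $W$ is bounded below as $t\to T$. Hence $W(z)\ge ce^{\nu z}$. With $\nu=1/4$ and (11), this proves the last assertion of the proposition.

Integrating the displayed inequality gives
$$Q\le C(1+z)+(1+o(1))W/\nu,$$
and the first term is $o(W)$. Using (8) and the comparison again, we obtain
$$\overline q\le\frac1{\underline M},\qquad\underline p\ge2\underline M,\qquad\overline M\le\frac1{1+2\underline M}. \tag{14}$$

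*Conclusion.* By (13) and (14),
$$\overline M+2\underline M\,\overline M\le1\le\underline M+2\underline M\,\overline M .$$
So $M$ has a limit. It is the positive root of $2M^2+M=1$, namely $1/2$. The limits of $p$ and $q$ follow from (13) and (14), and that of $K$ follows from (8). ∎

### 4.4. Completion of the proof

**Part (a).** In the stated region, $d\ge\beta\log(1+\varepsilon)$, and $x\to0$ forces $a\to a_*$. By Lemma 5(i) and Proposition 6,
$$x^\beta\omega^2/\rho=p\,(1+f/W)^2\to1,\qquad x\rho_x/\rho=\beta s\to0.$$

**Part (b).** Let $h=e^Z/w$, so that $h=W/p$ on $D$. Write $h_*,Q_*$ for the values at $a_*$. Write $W[d]$, and similarly for other quantities, for the value at depth $d$.

For fixed $d>0$, the label at depth $d$ tends to $a_*$ as $t\to T$, so Proposition 6 applies. Since $(\log h)_z=1-M\in[0,1]$, bounded convergence gives
$$W[d]\sim h[d]\sim e^{-d/2}h_*\qquad(t\to T), \tag{15}$$
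locally uniformly in $d>0$. In particular $h_*\to\infty$.

Since $(\log W)_z\le1$, we have
$$0\le Q_*-Q[d]\le d\,(C+e^dW[d]).$$
Also $Q[d]\sim2W[d]$. Letting first $t\to T$ and then $d\to0$ gives $Q_*/h_*\to2$. Hence $(1/h_*)_t=1-Q_*/h_*\to-1$, and so
$$h_*\sim\frac1{T-t},\qquad Q_*\sim\frac2{T-t}. \tag{16}$$

For $\xi>1$, the two profile limits follow from (15) and (16), with $d=\beta\log\xi$ and $\rho=W^2e^{-z}/p$. For $\xi<1$, the vorticity is bounded and $\rho=0$.

To bound the maximum, fix $d_0>0$. For labels near $a_*$ and depth at least $d_0$, the function $W$ increases with $z$. At smaller depth, $W\le e^{d_0}W[d_0]$. For the remaining labels $\omega$ is bounded. Thus
$$W[d_0]\le\|\omega\|_\infty\le C(d_0)+e^{d_0}W[d_0].$$
Letting $t\to T$ and then $d_0\to0$ proves $(T-t)\|\omega\|_\infty\to1$.

**Part (c).** Integrating (16) gives $Z_*\sim2\log(1/(T-t))$, which is the second claim.

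Let $a$ be the label at depth $1$ at time $t$. Depth is nondecreasing along trajectories, so $(1/W)_t=-1/p=-1+o(1)$ on $\{a\}\times[t,T]$. Since $1/W(a,t)\sim e^{1/2}(T-t)$, we get
$$1/W(a,T)\sim(e^{1/2}-1)(T-t).$$
The identity $e^Z=W^2/(p\varrho)$ now gives $Z(a,T)=Z_*(t)+O(1)$. As $s\to0$ at time $T$, it follows that $\rho_T(X_*(t))\sim\varrho(a)$. By (b), $\varrho(a)\sim X_*(t)^\beta(T-t)^{-2}$. ∎

## 5. The amplitude to leading order

In both cases of Theorem 3,
$$\sigma\sim\sigma_0b^{-n}\qquad(b\to0)$$
for some $\sigma_0>0$. In case (a), $n=1$ and $\sigma_0=m$. In case (b), $n=1+\gamma$. Put
$$L=\log(1/b),\qquad\lambda=\log(1/\varrho),\qquad f_*=f(a_*)=\omega_0(x_*).$$

In this section $t=T$. Since $\lambda_z=s$, the last equation in (9) integrates to
$$\int^zK\,dz=\ell+\int^\lambda\ell\,d\lambda+O(1), \tag{17}$$
where both integrals start at label $a_1$.

**Lemma 7.** At $t=T$, we have $s\ell\to1/2$ as $a\to a_*$. Consequently
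$$\ell(a,T)=nL+\log(2\sigma_0nL)-Tf_*+o(1). \tag{18}$$

*Proof.* Let $Y=\sigma_0b^{-n}\ell e^{-\ell-Tf_*}$. Then $Y\sim s\ell$, so $Y$ is bounded by Lemma 5(i). Also $1/(bJ)\le Cs\to0$. By (9) and Proposition 6,
$$(\log Y)_z=\frac n{bJ}-\Big(1-\frac1\ell\Big)(K-s\ell)=Y-\frac12+o(1).$$

Fix $\varepsilon>0$. If $Y>\frac12+\varepsilon$ at a sufficiently large $z$, then $Y\to\infty$, which is impossible. If $Y<\frac12-\varepsilon$ at a sufficiently large $z$, then $Y$ decays exponentially. In that case $\int^\infty s\,dz<\infty$, contradicting $\lambda\to\infty$.

So $Y\to1/2$. Taking logarithms gives first $\ell\sim nL$, and then (18). ∎

**Proof of Theorem 3(b).** Here $\lambda\sim(\sigma_0/\gamma)b^{-\gamma}$, so (18) gives $\ell\sim\frac{1+\gamma}\gamma\log\lambda$. By (17) and $K\to1/2$,
$$\frac z2\sim\frac{1+\gamma}\gamma\,\lambda\log\lambda.$$
Hence $\lambda\sim\frac\gamma{2(1+\gamma)}\,z/\log z$, as claimed. ∎

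## 6. Proof of Theorem 3(a)

Now $n=1$ and $\sigma_0=m$. The argument above gives $\lambda\sim\sqrt{mz}$. To find $\lambda$ up to $o(1)$, we need the next term of $K$.

**Proposition 8.** As $a\to a_*$,
$$K(a,T)=\frac12+\frac{\kappa+o(1)}L,\qquad\text{where }\kappa=\Sigma-\frac14 .$$

We first construct the expected corrections to $p,M,q$, and then estimate the remainder.

### 6.1. The correctors

**Lemma 9.** There are smooth real functions $P,N,H$ of $v\in(0,1]$ such that
$$vP_v=-2P-H,\qquad vN_v=-2N-\tfrac12P,\qquad\big((1-v)H\big)_v=4N-\frac2v. \tag{19}$$
They satisfy $|P|+|N|+|H|\le C(1+|\log v|)$ and $|H_v|\le C/v$. Moreover, $\int_0^1N\,dv=\kappa$.

*Proof.* Let
$$\Phi(v)=|\Gamma(1+i)|^2\,{}_2F_1(1+i,1-i;1;1-v).$$
This function is real and analytic on $(0,1]$. It satisfies $\mathcal L\Phi=0$, where
$$\mathcal L=v(1-v)\partial_v^2+(2-3v)\partial_v-2.$$

With $\psi=\Gamma'/\Gamma$, the connection formula [9, 15.3.12] states that, for $0<v<1$,
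$$\Phi=\frac1v+\sum_{j\ge0}\frac{|(1+i)_j|^2}{j!\,(j+1)!}\,v^j\Big(\log v-\psi(j+1)-\psi(j+2)+2\operatorname{Re}\psi(j+1+i)\Big).$$
The series for $\psi$ gives $\operatorname{Re}\psi(1+i)-\psi(1)=\Sigma$, and $\psi(2)=\psi(1)+1$.

Put $P=\Phi-1/v$. Then $\mathcal LP=1/v$, and as $v\to0$,
$$P=\log v+2\Sigma-1+o(1),\qquad P_v=\frac1v+O(|\log v|),\qquad P_{vv}=O(v^{-2}).$$
Define
$$H=-vP_v-2P,\qquad N=\frac14\Big(\frac1v-(1-v)P_v\Big).$$
The first equation in (19) and the stated bounds are immediate. The other two equations follow from $\mathcal LP=1/v$ and the identities
$$4(vN_v+2N)=\frac1v-\mathcal LP-2P,\qquad\big((1-v)H\big)_v=-\mathcal LP-(1-v)P_v .$$

Finally, $H=-2\log v+1-4\Sigma+o(1)$. Integrating the third equation in (19) gives
$$4\int_v^1N=-(1-v)H-2\log v\to4\Sigma-1.\qquad∎$$

### 6.2. Proof of Proposition 8

**Step 1: a coordinate along trajectories.** Define
$$v(a,t)=e^{\ell(a,t)-\ell(a,T)}\in(0,1],\qquad\mathcal R=\{v\ge L^{-2}\}.$$
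For each $a$ near $a_*$, the trajectory enters $\mathcal R$ at a positive time, when $v=L^{-2}$, and stays there until time $T$. In this proof, all error terms refer to $a\to a_*$ and are uniform in $\mathcal R$.

In $\mathcal R$ we have $\ell\sim L$ and $y\le y(a,T)/v\le CL^2$. Thus $\eta\to0$, and Proposition 6 applies. In particular $t\to T$ and $f/W=o(1/L)$.

Since $J(a,T)/J(a,t)=e^{(T-t)f}/v$, Lemma 7 gives
$$s=\frac{1+o(1)}{2Lv},\qquad L_z=\frac1{bJ}=O(s). \tag{20}$$
At time $T$ we have $\ell_z=K-s\ell=o(1)$. Therefore
$$v'=v,\qquad v_z=v(K-s\ell)-e^{(T-t)f}\ell_z(a,T)=-\frac{1-v}2+o(1). \tag{21}$$

**Step 2: equations for the remainders.** Put $\tilde p=p-1$, $\tilde q=q-2$, $\tilde M=M-\frac12$ and $\tilde K=K-\frac12$. All four are $o(1)$. By (8), (9) and (20),
$$\tilde p'=-2\tilde p-p\tilde q,\qquad\tilde M'=-2\tilde M-\frac{1-M}p\,\tilde p+o(1/L),$$
$$\tilde q_z=-\frac{\tilde q}2-q\tilde M+\frac{1+o(1)}{Lv}.$$

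Define the weighted remainders
$$e_p=\sqrt v\,\big(L\tilde p-P(v)\big),\qquad e_M=\sqrt v\,\big(L\tilde M-N(v)\big),\qquad e_q=\sqrt v\,\big(L\tilde q-H(v)\big).$$
On the boundary $v=L^{-2}$ we have $L\sqrt v=1$, so all three are $o(1)$ there.

Subtract (19) from the equations above. Using (20), (21), $L'=0$ and the bounds of Lemma 9, we get
$$e_p'=-\tfrac32e_p-(1+o(1))\,e_q+o(1),\qquad e_M'=-\tfrac32e_M-\big(\tfrac12+o(1)\big)e_p+o(1), \tag{22}$$
$$\partial_ze_q=-\Lambda e_q-q\,e_M+o(v^{-1/2}),\qquad\Lambda:=\frac12-\frac{v_z}{2v}=(1+o(1))\frac{1+v}{4v}. \tag{23}$$

**Step 3: the remainders tend to zero.** Let $S_p(a),S_M(a),S_q(a)$ be the maxima of $|e_p|,|e_M|,|e_q|$ over the part of trajectory $a$ that lies in $\mathcal R$. These functions are locally bounded in $a$. Integrating (22) from the boundary gives
$$S_p\le\big(\tfrac23+o(1)\big)S_q+o(1),\qquad S_M\le\big(\tfrac13+o(1)\big)S_p+o(1). \tag{24}$$
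Since $\frac{1+v}{4v}\ge\max(\frac12,\frac1{4v})$, equation (23) takes the form $\partial_ze_q=-\Lambda(e_q-g)$, with
$$|g|\le(4+o(1))S_M+o(1)\le\big(\tfrac89+o(1)\big)S_q+o(1).$$

Fix $\varepsilon>0$. Take $a_3$ so close to $a_*$ that, in $\mathcal R\cap\{a\ge a_3\}$,

- $\Lambda\ge1/3$;
- $|g|\le\frac9{10}S_q(a)+\varepsilon$;
- $|e_q|\le\varepsilon$ where $v=L^{-2}$.

Starting from a point $(a,t)$ of this set, decrease the label at fixed time until either $v=L^{-2}$ or the label equals $a_3$. Integrating the equation for $e_q$ over this segment gives
$$|e_q(a,t)|\le\tfrac9{10}\sup_{[a_3,a]}S_q+2\varepsilon+S_q(a_3)\,e^{-(Z(a,t)-Z(a_3,t))/3}.$$

Taking suprema over compact label intervals shows that $S_q\le20\varepsilon+10S_q(a_3)$ on $[a_3,a_*)$. By (11), the exponential term tends to $0$ uniformly as $a\to a_*$. Hence
$$\limsup_{a\to a_*}S_q\le\tfrac9{10}\sup_{[a_3,a_*)}S_q+2\varepsilon<\infty .$$
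Letting $a_3\to a_*$ and then $\varepsilon\to0$ gives $S_q\to0$. By (24), $S_M\to0$ as well. That is,
$$L\tilde M=N(v)+o(v^{-1/2}).$$

**Step 4: the value of $K$.** By (8) and $v'=v$, along a trajectory we have
$$\frac d{dv}(v\tilde K)=\tilde M+o(1/L).$$
Integrating from $v=L^{-2}$ to $v=1$ gives
$$L\tilde K(a,T)=\int_{L^{-2}}^1\big(N(v)+o(v^{-1/2})\big)\,dv+o(1)=\kappa+o(1).\qquad∎$$

### 6.3. The final asymptotics

Work at $t=T$. Since $b\sim\beta(x-x_*)/x_*$ in terms of the initial position $x$, we have $\varrho\sim c_1b^m$ with $c_1=c_0(x_*/\beta)^m$. So $\lambda=mL-\log c_1+o(1)$, and (18) becomes
$$\ell=\frac\lambda m+\log(2\lambda)+B+o(1),\qquad B=\frac{\log c_1}m-Tf_* .$$

By Lemma 7, $\lambda_z=s\sim1/(2L)$. Proposition 8 therefore says that $K=\frac12+(2\kappa+o(1))\lambda_z$. Substituting both expansions into (17) gives
$$\frac z2+2\kappa\lambda=\frac\lambda m+\frac{\lambda^2}{2m}+\lambda\big(\log(2\lambda)-1+B\big)+o(\lambda).$$
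Multiply by $2m$, solve for $mz$ and take the square root. With $\zeta=\sqrt{mz}$,
$$\zeta=\lambda+1+m\big(\log(2\lambda)-1+B-2\kappa\big)+o(1).$$
In particular $\lambda\sim\zeta$, and
$$\rho_T=e^{-\lambda}\sim c_1(2\zeta)^m\,e^{1-m(1+2\kappa+Tf_*)}\,e^{-\zeta}.$$
Since $1+2\kappa=\frac12+2\Sigma$, the right side equals $C_*\zeta^me^{-\zeta}$. The formula for $\omega_T$ follows from Theorem 2(a).

Finally, let $\zeta_*=\sqrt{mZ_*(t)}$. By Theorem 2(c),
$$X_*^\beta=e^{-Z_*}\sim C_*(T-t)^2\zeta_*^me^{-\zeta_*}.$$
Taking logarithms gives $\zeta_*^2=\theta^2+m\zeta_*+O(\log\zeta_*)$. Hence $\zeta_*=\theta+m/2+o(1)$. Substituting this into the last display gives the stated law for $X_*$. ∎
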